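# Spontaneous switching between $q$-exponential and exponential laws in a model of inflation and deflation in financial markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Absolute log returns of the Nikkei 225 index were found to be $q$-exponential with $q=1.14$ during the bubble of 1975–1989, and exponential during the decline of 1990–2002. We construct a market with fixed parameters in which both laws, and the passage from one to the other, can be proved. The market alternates by itself between long periods of inflation and deflation, separated by short transitions. In the limit of rare switching, gains and losses are exactly $q$-exponential in each period, with $q=1+\lambda^2/(2r+2\lambda\mu-\lambda^2)$. Here $\mu$ is the trend, $\lambda$ is the market exposure of the dominant dealers, and $r$ is their fee income in an uncrowded market. Thus $q>1$ in inflation, and $q=1$ in deflation exactly when bearish dealers stay neutral instead of selling short. We bound the error uniformly in the size of the return, and show that a single episode displays the law of its period.

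## 1. Introduction

The distribution of price fluctuations depends on whether a market is rising or falling. Kaizoji [1] fitted the absolute daily log returns of the Nikkei 225 index with the $q$-exponential function of Tsallis statistics [2],

$$\exp_q(-\beta x)=[1+(q-1)\beta x]^{-1/(q-1)},\qquad \exp_1(-\beta x)=e^{-\beta x}.$$

He obtained $q=1.14$ before 1990 and $q=1$ afterwards, and asked for a model of this change. He later found a similar contrast in three other indices, and left the cause of the switch unsettled [3].

The closest answer known to us is the simulation in [4]. It uses one set of parameters to produce a power law and a second set to produce an exponential law, so the change is made by hand. Other models obtain $q$-exponential laws from a postulated entropy [5], interpolate between two kinds of statistics by varying a parameter [6,7], or generate fat tails from leverage by simulation [8]. Metastable alternation of market states is studied in [9,10]. To our knowledge, no earlier work derives both laws, and their association with the direction of the price, from one autonomous dynamics.

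Here we give such a derivation. Several of its ingredients are known:

- Large returns come from fluctuations of liquidity [11], and dealers' balance sheets are procyclical [12].
- A Gaussian price run on an exponential trading clock has Laplace increments [13,14].
- Logistic growth with multiplicative noise has a gamma law [15].
- Gamma mixtures of exponentials are $q$-exponential [16].

We couple these so that the price selects the dealers, and the selected dealers determine both the trend and the law of returns. The error bounds use Stein's method for stationary diffusions [17], which we localize to one metastable period.

## 2. Theoretical analysis

### 2.1. The market

Dealers with total capital $K_t$ absorb a cumulative order imbalance $X_t$, where $t$ is trading time. A fraction $w_t$ of the capital belongs to bulls ($+$) and the rest to bears ($-$). Write

$$U=\ln\frac{w}{1-w},\qquad \mu(w)=w\mu_++(1-w)\mu_-,\qquad \lambda(w)=w\lambda_++(1-w)\lambda_- .$$

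With one standard Brownian motion $B$, the dynamics is

$$dX=\mu(w)\,dt+dB,\tag{1}$$

$$dK=K\big[(r-\varphi(K))\,dt+\lambda(w)\,dX\big],\tag{2}$$

$$dU=\kappa\,(dX-m\,dt)-2\delta\sinh U\,dt .\tag{3}$$

Day $n$ is the interval $[T_n,T_{n+1}]$, with $T_0=0$. The daily activities $\tau_n=T_{n+1}-T_n$ form a stationary ergodic sequence, independent of (1)–(3), and each is exponential with mean one. They may be serially dependent, so volatility clustering is allowed in both periods.

The depth of the market is the capital at the opening. During day $n$ the price therefore obeys $d\ln S=dX/K_{T_n}$, and the log return and absolute log return are

$$R_n=\frac{X_{T_{n+1}}-X_{T_n}}{K_{T_n}},\qquad V_n=|R_n|.\tag{4}$$

Equation (1) says that the prevailing opinion tilts the order flow.

In Eq. (2), $r-\varphi(K)$ is the fee income per unit of capital, which falls as capital crowds in. A dealer holds stock worth $\lambda_\pm K_{T_n}$ per unit of capital, so that his risk is a fixed fraction of his capital. To first order in the log price, the position earns $\lambda_\pm dX$.

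Equation (3) describes selection. Profits alone give its first term, with $\kappa=\lambda_+-\lambda_-$ and $m=(\lambda_++\lambda_-)/2$. Clients who chase performance move capital between the groups without changing $K$, so we leave $\kappa$ and $m$ free. The last term represents spontaneous conversion at rate $\delta$ in each direction, as in [9].

We assume the following.

- **(A1)** $\mu_-<0<\mu_+$, $\ \mu_-<m<\mu_+$, and $\kappa>0$.
- **(A2)** $\varphi\in C^2[0,\infty)$, $\varphi(0)=0$, $\varphi'>0$, $\varphi(\infty)=\infty$, and $K\varphi'(K)/(1+\varphi(K))$ is bounded.
- **(A3)** $g(w)=r+\lambda(w)\mu(w)-\lambda(w)^2/2>0$ on $[0,1]$.

The main example is $\varphi(K)=bK$ with $\lambda_+>0=\lambda_-$. Put

$$g_+=g(1),\quad g_-=g(0),\quad \theta_\pm=\frac{2|\mu_\pm-m|}{\kappa},\quad \eta_\pm=\delta^{\min(1,\theta_\pm)}\ln\frac1\delta .$$

Throughout, $\delta>0$ is small. Positive constants $c,C$ depend only on the other parameters and on $\varphi$.

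Let $z=\ln K$, so that

$$dz=(g(w)-\varphi(e^z))\,dt+\lambda(w)\,dB,$$

and let $\mathcal L$ be the generator of $(U,z)$. We have

$$\mathcal L\cosh pz=p\,(g(w)-\varphi(e^z))\sinh pz+\tfrac12p^2\lambda(w)^2\cosh pz .$$

For a small fixed $p>0$, this is at most $C-c\cosh pz$, by (A2) and (A3). Also $\mathcal L\cosh U+\cosh U$ is bounded above for each $\delta$. The Lyapunov criterion [18] then gives non-explosion and a stationary state, in which

$$E\,e^{p|z|}\le C .\tag{5}$$

We take the market in a stationary state, defined for all real $t$.

### 2.2. Inflation and deflation

The drift of the log price has the sign of $\mu(w)$. We therefore define inflation as $A_+=\{U>u_0\}$ and deflation as $A_-=\{U<u_0\}$, where $u_0=\ln(-\mu_-/\mu_+)$.

By (1) and (3), $U$ is a one-dimensional diffusion. Its stationary density is proportional to

$$\rho(u)=w^{-\theta_-}(1-w)^{-\theta_+}e^{-2\varepsilon\cosh u},\qquad w=\frac{e^u}{1+e^u},\quad \varepsilon=\frac{2\delta}{\kappa^2}.$$

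The substitution $y=\varepsilon e^{\pm u}$ gives

$$\int_{A_\pm}\rho\,du\sim\Gamma(\theta_\pm)\,\varepsilon^{-\theta_\pm}\qquad(\delta\to0).\tag{6}$$

It also shows that the mass of each period lies near $u=\pm a$, where $a=\ln(1/\varepsilon)$.

**Theorem 1.** *The market passes between the levels $a$ and $-a$ infinitely often. The mean time to go from $\pm a$ to $\mp a$ is*

$$D_\pm\sim\frac{2}{\kappa^2}\,\frac{\Gamma(\theta_+)\Gamma(\theta_-)}{\Gamma(\theta_++\theta_-)}\,\Gamma(\theta_\pm)\,\varepsilon^{-\theta_\pm}.$$

*The transition itself, from the last visit to one level to the arrival at the other, has mean duration at most $C\ln(1/\delta)$.*

*Proof.* The diffusion is recurrent because $\rho$ is integrable and $\int du/\rho$ diverges at both ends. The standard formula for mean passage times [19] is

$$D_+=\frac2{\kappa^2}\int_{-a}^{a}\frac{dy}{\rho(y)}\int_y^\infty\rho(u)\,du .$$

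On $[-a,a]$ we have $e^{-2}\le e^{-2\varepsilon\cosh u}\le1$. Hence $\int_y^0\rho\le C\rho(y)$ for $y<0$, and this part of the inner integral contributes $O(a)$.

For the remaining part use (6) and dominated convergence, together with

$$\int_{\mathbb R} w^{\theta_-}(1-w)^{\theta_+}dy=\frac{\Gamma(\theta_+)\Gamma(\theta_-)}{\Gamma(\theta_++\theta_-)}.$$

The case of $D_-$ is symmetric.

Let $Q(y)=\int_{-a}^ydu/\rho(u)$. The Green function of the diffusion conditioned to cross [19] gives the mean transition time as

$$\frac2{\kappa^2}\int_{-a}^a\rho(y)\,\frac{Q(y)\,(Q(a)-Q(y))}{Q(a)}\,dy .$$

Here $\rho(y)(Q(a)-Q(y))\le C$ for $y\ge0$, and $\rho(y)Q(y)\le C$ for $y\le0$. The integral is therefore at most $Ca$. ∎

The periods last for a power of $1/\delta$, while the change between them takes only a logarithm.

We record two estimates for later use. Let $J=[u_0-1,u_0+1]$, and let $\omega_+=1-w$ and $\omega_-=w$ be the minority shares. Equation (6) gives

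$$\begin{gathered}
c\,\delta^{\max(\theta_+,\theta_-)}\le P(U\in J)\le C\delta^{\theta_\pm}P(A_\pm),\\
E[\omega_\pm;\,A_\pm\cup\{U\in J\}]\le C\eta_\pm P(A_\pm).
\end{gathered}\tag{7}$$

The second line follows from $\varepsilon^{\theta}\int_0^\infty e^{(\theta-1)u-\varepsilon e^u}du\le C\varepsilon^{\min(1,\theta)}\ln(1/\varepsilon)$.

Fix a smooth function $h=h_\pm$ with values in $[0,1]$, equal to $1$ on $A_\pm\setminus J$ and to $0$ outside $A_\pm\cup J$. Then $|\mathcal Lh|\le C\mathbf 1_J$. By stationarity, for $t\ge0$,

$$E\big(h(U_t)-h(U_0)\big)^2=-2\int_0^tE[h(U_0)\,\mathcal Lh(U_{t'})]\,dt'\le Ct\,P(U\in J).$$

If times $0$ and $t$ lie in different periods, then either $U_0$ or $U_t$ is in $J$, or $|h(U_t)-h(U_0)|=1$. Combining this with (7), we obtain for all real $t$

$$P(U_t\notin A_\pm\mid U_0\in A_\pm)+E[\omega_\pm(t)\mid U_0\in A_\pm]\le C(1+|t|)\,\eta_\pm .\tag{8}$$

Below, conditioning on $A_\pm$ refers to time $0$.

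### 2.3. Log returns

If one group held all the capital, the log depth would obey

$$dz=v(z)\,dt+\lambda_\pm dB,\qquad v(z)=g_\pm-\varphi(e^z).\tag{9}$$

Let $\pi_\pm$ be the corresponding equilibrium law of $K$. If $\lambda_\pm=0$, it is the point mass at $K_*=\varphi^{-1}(r)$. Otherwise its density is proportional to

$$K^{\alpha_\pm-1}\exp\Big(-\frac{2}{\lambda_\pm^2}\int_0^K\frac{\varphi(k)}k\,dk\Big),\qquad \alpha_\pm=\frac{2g_\pm}{\lambda_\pm^2}.\tag{10}$$

Write $\Lambda_\pm(x)=\int e^{-xK}\pi_\pm(dK)$.

One period may be far rarer than the other, so an unconditional error bound would not suffice. The next lemma gives a conditional one.

**Lemma.** $\ \sup_{x\ge0}\big|E[e^{-xK_0}\mid A_\pm]-\Lambda_\pm(x)\big|\le C\eta_\pm$.

*Proof.* Fix the sign and $x$. Put $s=\lambda_\pm^2/2$, $\Lambda=\Lambda_\pm(x)$ and $f(z)=\exp(-xe^z)$. The functions $f,f',f''$ are bounded uniformly in $x$. The function $v$ decreases strictly from $g_\pm$ to $-\infty$, and we call its zero $z_*$.

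We first solve

$$s\psi'+v\psi=f-\Lambda,\qquad |\psi|+|\psi'|\le C.\tag{11}$$

Suppose $s>0$. Let $\pi(z)$ be the equilibrium density of $z$, so that $s\pi'=v\pi$. Take

$$\psi(z)=\frac1{s\pi(z)}\int_{-\infty}^z(f-\Lambda)\pi=-\frac1{s\pi(z)}\int_z^\infty(f-\Lambda)\pi .$$

For $z<z_*$, the monotonicity of $v$ gives $\int_{-\infty}^z\pi\le s\pi(z)/v(z)$. For $z>z_*$ it gives $\int_z^\infty\pi\le s\pi(z)/|v(z)|$. Hence $|v\psi|\le1$ and $|\psi'|\le2/s$. The first of these bounds $\psi$ away from $z_*$, and near $z_*$ we use $|\psi|\le1/(s\pi)$.

Suppose $s=0$. Take $\psi=(f(z)-f(z_*))/v(z)$. Near $z_*$, Taylor's formula and $v'(z_*)\ne0$ bound $\psi$ and $\psi'$. Away from $z_*$, they are bounded because $|v|\ge c(1+\varphi)$ and $|v'|\le C(1+\varphi)$. This proves (11).

Now let $\Psi(z)=\int_0^z\psi$, and apply Itô's formula to $h(U)\Psi(z)$. By (5) and (11), the drift is integrable and the stochastic integral is a martingale. Stationarity gives

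$$\begin{aligned}
0={}&E[h\,(f-\Lambda)]\\
&+E\big[h\,\{(g(w)-g_\pm)\psi+\tfrac12(\lambda(w)^2-\lambda_\pm^2)\psi'\}\big]\\
&+E[\Psi\,\mathcal Lh+\kappa\lambda(w)h'\psi].
\end{aligned}$$

The second term is at most $CE[h\omega_\pm]\le C\eta_\pm P(A_\pm)$ in absolute value, by (7).

The third term is at most $CE[1+|z|;\,U\in J]$ in absolute value. By Jensen's inequality, (5) and (7),

$$E\big[\,|z|\ \big|\ U\in J\big]\le\frac1p\ln\frac{Ee^{p|z|}}{P(U\in J)}\le C\ln\frac1\delta .$$

So the third term is also at most $C\eta_\pm P(A_\pm)$.

Finally, replacing $h$ by $\mathbf 1_{A_\pm}$ in the first term costs at most $P(U\in J)$. Dividing by $P(A_\pm)$ completes the proof. ∎

**Theorem 2.** *Let $\gamma_\pm=(2+\mu_\pm^2)^{1/2}$. Uniformly in $x\ge0$,*

$$P(R_0>x\mid A_\pm)=\frac{\gamma_\pm+\mu_\pm}{2\gamma_\pm}\,\Lambda_\pm\big((\gamma_\pm-\mu_\pm)x\big)+O(\eta_\pm),$$

$$P(R_0<-x\mid A_\pm)=\frac{\gamma_\pm-\mu_\pm}{2\gamma_\pm}\,\Lambda_\pm\big((\gamma_\pm+\mu_\pm)x\big)+O(\eta_\pm).$$

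*Proof.* Take $X_0=B_0=0$, and write $\gamma=\gamma_\pm$. The variable $\xi=\mu_\pm\tau_0+B_{\tau_0}$ has the asymmetric Laplace density $\gamma^{-1}e^{\mu_\pm y-\gamma|y|}$ [14].

For a fixed $y_0$, let $H(y)=P(y+\xi>y_0)$. This function is $C^1$ and piecewise $C^2$, with $0\le H'\le1$. For $y\ne y_0$ it satisfies

$$\tfrac12H''+\mu_\pm H'-H=-\mathbf 1_{\{y>y_0\}}.$$

Condition on the state $(U_0,K_0)$, take $y_0=xK_0$, and apply Itô's formula to $e^{-t}H(X_t)$. Since $\tau_0$ is an independent exponential variable,

$$P(R_0>x\mid U_0,K_0)=H(0)+E\Big[\int_0^\infty e^{-t}(\mu(w_t)-\mu_\pm)H'(X_t)\,dt\ \Big|\ U_0,K_0\Big].$$

We have $|\mu(w_t)-\mu_\pm|=(\mu_+-\mu_-)\,\omega_\pm(t)$. By (8), the last term therefore averages to $O(\eta_\pm)$ given $A_\pm$.

Using $(\gamma-\mu_\pm)(\gamma+\mu_\pm)=2$, we find

$$H(0)=\frac{\gamma+\mu_\pm}{2\gamma}\,e^{-(\gamma-\mu_\pm)xK_0}.$$

The Lemma now gives the first formula. The same argument for $-X$ gives the second. ∎

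### 2.4. Absolute log-returns

Let $F_\pm(x)$ be the sum of the two leading terms in Theorem 2. Then

$$\sup_{x\ge0}\big|P(V_0>x\mid A_\pm)-F_\pm(x)\big|\le C\eta_\pm .\tag{12}$$

**Theorem 3.**

*(i) For all $x\ge0$, $\ 0\le F_\pm(x)-\Lambda_\pm(\gamma_\pm x)\le\mu_\pm^2/2$.*

*(ii) If $\lambda_\pm=0$, then $\Lambda_\pm(x)=e^{-K_*x}$. If $\lambda_\pm\neq0$, then $F_\pm(x)\sim c\,x^{-\alpha_\pm}$ as $x\to\infty$, with an exponent that does not depend on $\varphi$.*

*(iii) If $\varphi(K)=bK$, then*

$$\Lambda_\pm(x)=\exp_{q_\pm}\!\Big(-\frac{g_\pm}{b}x\Big),\qquad q_\pm=1+\frac{\lambda_\pm^2}{2r+2\lambda_\pm\mu_\pm-\lambda_\pm^2}.\tag{13}$$

*When $\lambda_\pm\ne0$, no other $\varphi$ makes $\Lambda_\pm$ a $q$-exponential.*

*Proof.* (i) Put $y=\gamma_\pm xK$ and $\nu=|\mu_\pm|/\gamma_\pm<1$. The difference is the $\pi_\pm$-average of

$$e^{-y}(\cosh\nu y+\nu\sinh\nu y-1)=e^{-y}\sum_{j\ge1}\nu^{2j}\Big(\frac{y^{2j-1}}{(2j-1)!}+\frac{y^{2j}}{(2j)!}\Big).$$

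This lies between $0$ and $\nu^2$, and $\nu^2\le\mu_\pm^2/2$.

(ii) The first claim is immediate. The density (10) is bounded by $cK^{\alpha_\pm-1}$ and is asymptotic to it as $K\to0$. After the substitution $K=y/x$, dominated convergence shows that $x^{\alpha_\pm}\Lambda_\pm(x)$ has a positive limit.

(iii) For $\lambda_\pm=0$ we have $K_*=r/b=g_\pm/b$. Otherwise (10) is a gamma density with shape $\alpha_\pm$ and rate $2b/\lambda_\pm^2$, whose Laplace transform is (13).

Conversely, let $\Lambda_\pm$ be a $q$-exponential. By (ii), $q>1$, so uniqueness of Laplace transforms makes $\pi_\pm$ a gamma law. Comparing logarithmic derivatives with (10) shows that $\varphi$ is affine. Since $\varphi(0)=0$, it is linear. ∎

For $\varphi(K)=bK$ and $\lambda_+>0=\lambda_-$, we have thus derived the two laws of [1]:

$$P(V>x\mid\text{inflation})\approx\exp_{q_+}(-\beta_+x),\qquad q_+>1,$$

$$P(V>x\mid\text{deflation})\approx e^{-\beta_-x},$$

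where $\beta_\pm=\gamma_\pm g_\pm/b$. The error is at most $\mu_\pm^2/2+C\eta_\pm$. Its first part arises only because gains and losses have slightly different scales.

In inflation, (12) and (ii) also show that the relative error against $F_+$ vanishes for $x=o(\eta_+^{-1/\alpha_+})$. The range of the power law therefore grows without bound as $\delta\to0$.

The data in [1] consist of one bubble and one anti-bubble, not an ensemble. We next show that this is enough.

Call a maximal run of days that open in the same period an *episode*. Episodes are almost surely finite, since $U$ is mixing and $|T_n|\to\infty$. Let $N$ be the number of days in the episode containing day $0$. Let $\widehat F(x)$ be the fraction of those days with $V_n>x$.

**Theorem 4.** *Given $A_\pm$, as $\delta\to0$, we have $N\to\infty$ and $\sup_x|\widehat F(x)-F_\pm(x)|\to0$ in probability.*

*Proof.* Let $\Delta_k(n)$ be the uniform distance between $F_\pm$ and the empirical complementary distribution of $V_n,\dots,V_{n+k-1}$.

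*Step 1: the limiting market.* Consider the market with $X^*_t=\mu_\pm t+B_t$, a stationary solution $z^*$ of (9), and the same clock. Its absolute returns satisfy $P(V_n^*>x)=F_\pm(x)$.

Given the clock, the mean of $\mathbf 1_{\{V^*_n>x\}}$ is a fixed function of $\tau_n$. The averages of these means converge to $F_\pm(x)$ by the ergodic theorem.

By the Markov property, the conditional covariance between days $n$ and $n+j$ is bounded by the mean total variation distance of $z^*$ from equilibrium after time $T_{n+j}-T_{n+1}$. This tends to zero as $j\to\infty$, since $z^*$ is either constant or a positive recurrent nondegenerate diffusion.

The empirical frequencies therefore converge in $L^2$. Monotonicity and the continuity of $F_\pm$ make the convergence uniform in $x$. Thus $e_k:=E\Delta_k^*(0)\to0$ as $k\to\infty$.

*Step 2: blocks of fixed length.* By the Lemma, the law of $K_0$ given $A_\pm$ converges weakly to $\pi_\pm$. The increments of $B$ after time $0$ are independent of the state at time $0$. By (8) and Doob's inequality, the processes

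$$X_t-\mu_\pm t-B_t,\qquad \int_0^t(g(w)-g_\pm)\,dt'+\int_0^t(\lambda(w)-\lambda_\pm)\,dB$$

tend to zero in probability, uniformly on bounded intervals.

The solution of $z_t=Y_t-\int_0^t\varphi(e^{z})\,dt'$ depends continuously on the path $Y$, because $\varphi(e^z)$ is increasing and locally Lipschitz. Hence $(V_0,\dots,V_{k-1})$ converges in law to $(V^*_0,\dots,V_{k-1}^*)$. Since $\Delta_k(0)$ is a bounded continuous function of this vector, $E[\Delta_k(0)\mid A_\pm]\to e_k$.

*Step 3: the episode.* By (8) and $E|T_n|=|n|$, each fixed day lies in the same period as day $0$ with probability tending to one. Thus $N\to\infty$ in probability.

Average the empirical distributions of the $N$ blocks of length $k$ that start in the episode. The result differs from $\widehat F$ by at most $\min(1,k/N)$. Therefore

$$\sup_x|\widehat F-F_\pm|\le\frac1N\sum_{n\in\text{episode}}\Delta_k(n)+\min(1,k/N).$$

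The daily sequence is stationary, so day $0$ is uniformly placed within its episode. The first term on the right thus has conditional mean $E[\Delta_k(0)\mid A_\pm]$. Let $\delta\to0$, and then $k\to\infty$. ∎

### 2.5. Comparison with the Nikkei 225 index

We compare the limiting laws with the statistics published in [1]. Take $\varphi(K)=bK$, $\lambda_-=0$ and

$$\mu_+=0.094,\quad \mu_-=-0.033,\quad \lambda_+=0.034,\quad r=0.00151,\quad b=2.26\times10^{-5}.$$

These five values are chosen to match the two means, the two standard deviations and $q_+$. They satisfy (A3), and they make $\mu_\pm^2/2$ smaller than $0.005$.

The moments of the limiting laws are $E\xi^j\,EK^{-j}$. The first four moments of $\xi$ are $\mu$, $\ 1+2\mu^2$, $\ 6\mu+6\mu^3$ and $6+36\mu^2+24\mu^4$. In inflation,

$$EK^{-j}=\frac{(2b/\lambda_+^2)^j}{(\alpha_+-1)\cdots(\alpha_+-j)},$$

and in deflation $EK^{-j}=(b/r)^j$.

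**Table 1.** Limiting laws of the model against the statistics in [1]. A dagger marks a fitted entry. We read the values of $\beta$ in [1] in units of the inverse standard deviation.

| Statistic | Inflation: model | Inflation: data | Deflation: model | Deflation: data |
|---|---|---|---|---|
| Mean | 0.0006† | 0.0006 | −0.0005† | −0.0005 |
| S.D. | 0.007† | 0.007 | 0.015† | 0.015 |
| $q$ | 1.14† | 1.14 | 1 | 1 |
| $\beta\times$ S.D. | 1.81 | 2 | 1.42 | 1.45 |
| Kurtosis | 14.8 | 9.5 | 6.0 | 6.1 |
| Skewness | 0.5 | −0.3 | −0.1 | 0.3 |

One set of parameters makes the bubble both calmer and more heavy-tailed than the decline. The mean price impact $EK^{-1}$ is $b/(r+\lambda_+\mu_+-\lambda_+^2)$ in inflation and $b/r$ in deflation. It is lower in inflation exactly when $\lambda_+<\mu_+$. Profitable bulls deepen the market on average, but their losses occasionally drain it.

The kurtosis in inflation is too large. This gap is already present within [1]: a symmetric law with $q=1.14$ has kurtosis $14.6$, while the reported $9.5$ excludes the crash of 1987. The model does not reproduce the signs of the skewness.

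The parameters $\kappa$, $m$ and $\delta$ do not enter the limiting laws, and they set the length of the periods. For example, $\kappa=\mu_+-\mu_-$ and $m=(\mu_++\mu_-)/2$ give $\theta_\pm=1$ and $D_\pm\sim1/\delta$.

## 3. Concluding remarks

We have proved that a market with fixed parameters can switch abruptly, and by itself, from $q$-exponential returns in inflation to exponential returns in deflation. This supplies the model requested in [1], and a mechanism for the switching left open in [3].

Rising prices put the capital in the hands of dealers who carry market risk. The depth then fluctuates multiplicatively, which produces a power law. A sufficiently long run of selling transfers the capital to neutral dealers. The depth then settles at a constant, and only the exponential law of trading activity remains.

Within the model, the limiting law of a period has an exponential tail if and only if its dominant dealers carry no net market risk, whatever the form of $\varphi$. This gives a testable prediction. Where bearish dealers hold short positions, deflation should also show a power law, with exponent $2g_-/\lambda_-^2$.

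The exponential law of daily activity is an assumption, and profits are linearized in the log price. The laws are exact only as $\delta\to0$. We have not evaluated the constants in the error bounds at the time scales of the Nikkei index, and we have analyzed no new data. Explaining the skewness, and testing Eq. (13) against dealers' balance sheets, remain open.
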